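\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\DeclareMathOperator{\st}{st}

\title[Direction sets over real closed fields]
{Direction sets over real closed fields\\ are invariant up to definable bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
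Koike, Loi, Paunescu and Shiota studied the bi-Lipschitz invariance of the dimension of the common direction set of two germs definable in an o-minimal structure on a real closed field. We show, over every real closed field, that the direction sets themselves are preserved up to a definable bijection. In particular their Euler characteristics are preserved. The homeomorphism need not be definable or ambient, and it may be merely quasisymmetric, but its distortion must be finite: with infinite Lipschitz constants even the dimension can change. We also prove a converse. Over a non-Archimedean field, two homotopy types occur as direction sets of germs which are bi-Lipschitz equivalent with a finite constant if and only if they have the same Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a real closed field with an o-minimal structure. We use the maximum norm on $R^n$, with unit sphere $S^{n-1}$, and put $\N=\{1,2,\dots\}$. An element $a\in R$ is \emph{finite} if $|a|\le k$ for some $k\in\N$. The finite elements form a valuation ring $\OO$, whose maximal ideal $\mm$ consists of the infinitesimals.

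\begin{defn}
Let $A\subset R^n$ with $0\in\overline A$. The \emph{direction set} $D(A)$ consists of the $a\in S^{n-1}$ such that, for every $\epsilon>0$ in $R$, some $x\in A$ satisfies $0<\|x\|<\epsilon$ and $\|a-x/\|x\|\,\|<\epsilon$. The \emph{tangent cone} is $LD(A)=\{0\}\cup\{ta\mid a\in D(A),\ t>0\}$.
\end{defn}

The following theorem was proved by Koike and Paunescu \cite{KP} for subanalytic sets, and in this form by Koike, Loi, Paunescu and Shiota.

\begin{thm}[{\cite[Theorem 1.5]{KLPS}}]\label{old}
Suppose that $R$ is Archimedean. Let $h:(R^n,0)\to(R^n,0)$ be a bi-Lipschitz homeomorphism, and let $A,B$ be set-germs with $0\in\overline A\cap\overline B$ such that $A,B,h(A),h(B)$ are definable. Then
$$\dim(D(h(A))\cap D(h(B)))=\dim(D(A)\cap D(B)).$$
\end{thm}

Theorem 7.1 of \cite{KLPS} states the same equality over every real closed field. If the Lipschitz constants may be arbitrary positive elements of $R$, as in \cite[\S4]{KLPS}, that statement is false.

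\begin{example}\label{infinite}
Let $R$ be the field of formal, or of convergent, real Puiseux series in $t$. For reasons of cardinality there is a bijection $\varphi$ of $\R^3$ which fixes $0$, preserves each shell $\{k-1<\|a\|\le k\}$, $k\in\N$, and maps $\R\times0\times0$ onto $\R^2\times0$. Put
$$h\Big(\sum a_qt^q\Big)=\sum\varphi(a_q)t^q\qquad(a_q\in\R^3).$$
The support of a series is unchanged, and the norm of each coefficient changes by at most $1$. So $h$ is a bijection of $R^3$. The series $x-y$ and $h(x)-h(y)$ have the same order. Hence
$$L^{-1}\|x-y\|\le\|h(x)-h(y)\|\le L\|x-y\|$$
for \emph{every} infinite $L>0$. But $h$ maps the line $A=R\times0\times0$ onto the plane $R^2\times0$, so $\dim D(A)=0$ and $\dim D(h(A))=1$.
\end{example}

Thus the constant has to be finite. We shall work with a larger class of maps, which again need not be definable.

\begin{defn}
A homeomorphism $h$ between subsets of $R^n$ and $R^m$ is \emph{finitely quasisymmetric} if there is a function $\eta:R_{>0}\to R_{>0}$ with $\eta(\N)\subset\N$ such that
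\begin{equation}\label{qs}
\|x-y\|\le s\|x-z\|\ \Longrightarrow\ \|h(x)-h(y)\|\le\eta(s)\|h(x)-h(z)\|
\end{equation}
for all $x,y,z$ and all $s>0$, and the same holds for $h^{-1}$.
\end{defn}

A bi-Lipschitz homeomorphism with constant $L\in\N$ has this property, with $\eta(s)=L^2s$. Our main result is the following.

\begin{thm}[Main Theorem]\label{main}
Let $R$ be any real closed field with any o-minimal structure. Let $A_1,\dots,A_p\subset R^n$ and $A'_1,\dots,A'_p\subset R^m$ be definable set-germs at $0$, each containing $0$. Suppose that
$$h:\Big(\bigcup A_i,0\Big)\to\Big(\bigcup A'_i,0\Big)$$
is a finitely quasisymmetric homeomorphism with $h(A_i)=A'_i$ for all $i$. Then there is a definable bijection $\bigcup D(A_i)\to\bigcup D(A'_i)$ which maps $D(A_i)$ onto $D(A'_i)$ for all $i$.
\end{thm}

Applying this to $A\cup\{0\}$, $B\cup\{0\}$ and $R^n$, we obtain:

\begin{cor}
Let $R$ be any real closed field, let $h,A,B$ be as in Theorem \ref{old}, and suppose that $h$ has a finite bi-Lipschitz constant. Then a definable bijection of $S^{n-1}$ maps $D(A)$ onto $D(h(A))$ and $D(B)$ onto $D(h(B))$. In particular, $D(A)\cap D(B)$ and $D(h(A))\cap D(h(B))$ have the same dimension and the same Euler characteristic.
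\end{cor}

One would like the bijection to be a homeomorphism, or at least the direction sets to be homotopy equivalent. The next theorem shows that over a non-Archimedean field no homotopy invariant beyond the Euler characteristic is preserved, not even the number of definably connected components.

\begin{thm}\label{converse}
Let $R$ be non-Archimedean, and let $P,P'$ be non-empty finite simplicial complexes, realised over $R$. The following are equivalent.
\begin{enumerate}
\item $\chi(P)=\chi(P')$.
\item For some $n$ there are a bi-Lipschitz homeomorphism $h:(R^n,0)\to(R^n,0)$ with a finite constant and semialgebraic cones $A$ and $A'=h(A)$, such that $D(A)$ and $D(A')$ are semialgebraically homotopy equivalent to $P$ and $P'$ respectively.
\end{enumerate}
\end{thm}

The closest earlier result is due to Sampaio \cite{Sa}. Over $\R$, he showed by rescaling and the Arzel\`a--Ascoli theorem that bi-Lipschitz equivalent subanalytic germs have bi-Lipschitz equivalent tangent cones. His argument gives Theorem \ref{main} for bi-Lipschitz maps over $\R$, and there it also gives the invariance of the homotopy type. For bi-H\"older maps over $\R$ see \cite{HNNV}. Over real closed valued fields, Garc\'ia Ram\'irez \cite{GR} constructed maps of tangent cones from \emph{definable} risometries.

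We adapt Sampaio's rescaling to obtain a map of tangent cones over an elementary extension of $R$; we do not know whether the extension can be avoided. By Theorem \ref{converse} such a map need not preserve homology, so the invariance of $\chi$ needs a different argument. It has three ingredients:

\medskip
\qquad(1) an Euler characteristic attached to each valuative ball;

\qquad(2) a formula computing it from the proper subballs;

\qquad(3) a minimal ball property, which makes induction on balls possible.
\medskip

In \S2 we collect the facts on o-minimal structures that we use. The examples for Theorem \ref{converse} are constructed in \S3. In \S4 we pass to tangent cones. Ingredients (1) and (2) are developed in \S5, and (3) in \S6. The Main Theorem is proved in \S7.

\section{o-minimal structure}

Definable means definable with parameters. We use the basic theory in \cite{vdD} freely, together with the following facts.

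\medskip
(F1) The o-minimal Euler characteristic $\chi$ is additive. In a definable family it takes finitely many values, each on a definable set of parameters. The integral $\int\phi\,d\chi=\sum_c c\,\chi(\phi^{-1}(c))$ of a definable function with finitely many integer values satisfies Fubini's theorem. Two definable sets are in definable bijection if and only if they have the same dimension and Euler characteristic. Both invariants are unchanged in elementary extensions. See \cite[Chapters 4 and 8]{vdD}.

\medskip
(F2) Closed bounded definable sets have functorial, definably homotopy invariant homology, computed by any triangulation \cite{Wo}. We write $H^*$ for the dual of rational homology, so that $\chi=\sum(-1)^i\dim H^i$ for such sets.

\medskip
(F3) Let $\psi$ be a continuous definable function on a closed bounded definable set $Z$. There is a finite subset of $R$ such that the inclusion $\{\psi\le r\}\subset\{\psi\le s\}$ is a definable homotopy equivalence whenever $[r,s]$ avoids this subset. If $\pm\psi$ is a coordinate and $Z$ ranges over a definable family, the size of the subset is bounded. This follows from definable triviality \cite[Chapter 9]{vdD}.

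\medskip
(F4) Let $R\preceq R^*$, and let $V$ be the convex hull of $R$ in $R^*$, with maximal ideal $\nn$. Then there is $R'$ with $R\preceq R'\preceq R^*$ and $V=R'\oplus\nn$ \cite[\S2]{DL}.

\medskip
(F5) Suppose that $R$ is $\aleph_1$-saturated, so that a countable family of definable sets with the finite intersection property has a common point. Then $\OO/\mm=\R$. Let $\st:\OO^n\to\R^n$ be the residue map, and write $\st X=\st(X\cap\OO^n)$. Call $S\subset\R^n$ \emph{tame} if $\st^{-1}S$ is definable in the expansion $(R,\OO)$. This expansion is weakly o-minimal \cite{BP}, and consequently the tame sets form an o-minimal structure on $\R$ (cf.\ \cite{HPP}).

\medskip
We also need a form of the sea-tangle equivalence of $A$ and $LD(A)$ from \cite[\S4]{KLPS}.

\begin{lem}\label{haus}
Let $A$ be definable with $0\in A$, and let $\epsilon,M>0$ in $R$. For all sufficiently small $t>0$, every point of norm at most $M$ in either of the sets $t^{-1}A$, $LD(A)$ is within $\epsilon$ of the other set.
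\end{lem}

\begin{proof}
Otherwise definable choice gives a bounded definable curve $x(t)$ of offending points. For small $t$, either always $x(t)\in t^{-1}A$ or always $x(t)\in LD(A)$. In both cases the limit $x_0$ lies in $LD(A)$, which excludes the first case. Curve selection and reparametrisation by the norm give $\gamma(t)\in A$ with $\gamma(t)/t\to x_0$; if $x_0=0$, take $\gamma=0$. This excludes the second case.
\end{proof}

\section{Bi-Lipschitz equivalence does not preserve the homotopy type}

The implication (2)$\Rightarrow$(1) of Theorem \ref{converse} is a consequence of the Main Theorem. Here we prove (1)$\Rightarrow$(2). The topological part is in the spirit of Levitt's theorem that $\chi$ is, up to a factor, the only locally determined numerical homotopy invariant \cite{Le}.

All polyhedra in this section are compact, and polyhedra and PL maps are defined over $\Q$. A \emph{model over} $\R^m$ is a polyhedron $X$ with a base point and a PL map $p:X\to\R^m$. Two models $(X,p)$ and $(Y,q)$ are \emph{locally isomorphic}, written $X\sim Y$, if every point of $\R^m$ is interior to a rational closed cube $W$ admitting a PL homeomorphism
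$$g:p^{-1}(W)\to q^{-1}(W),\qquad q\circ g=p,$$
which matches the base points if either lies over $W$. This is an equivalence relation. For homotopy types, write $P\approx P'$ if they are represented by locally isomorphic models over some $\R^m$.

\begin{lem}\label{models}
If $\chi(P)=\chi(P')$, then $P\approx P'$.
\end{lem}

\begin{proof}
\emph{Claim 1. For a non-empty polyhedron $K$ and maps $\beta_0,\beta_1:S^{k-1}\to K$, $k\ge1$, we have $K\cup_{\beta_0}e^k\approx K\cup_{\beta_1}e^k$.}

A simplicial mapping cylinder gives a polyhedron $U\simeq K$ containing disjoint copies $S_0,S_1$ of $S^{k-1}$ whose inclusions represent $\beta_0,\beta_1$. Form
$$(U\times0)\cup((S_0\cup S_1)\times[0,1]),$$
and let $X_i$ be obtained by capping $S_i\times1$ with a disc at level $1$. Then $X_i\simeq K\cup_{\beta_i}e^k$. Regard $X_0,X_1$ as models over $\R$ by means of the level $s$, with a common base point in $U\times0$. They coincide over $\{s<1\}$. Over $\{s>0\}$ they are isomorphic by the exchange of $S_0$ and $S_1$.

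\medskip
\emph{Claim 2. The relation $\approx$ is transitive.}

Suppose that $X'\sim X$, $Y\sim Y'$ and $X\simeq Y$. After adding zero coordinates, all four are models over the same $\R^m$. Take a polyhedron $T$ containing disjoint copies of $X$ and $Y$, both inclusions being homotopy equivalences. Extend the given maps to $\R^m$ over $T$ and over the cones $CX$, $CY$. For inclusions $U_0\supset E\subset U_1\supset E'\subset U_2$, let $[U_0,U_1,U_2]$ be
$$(U_0\times0)\cup(E\times[0,1])\cup(U_1\times1)\cup(E'\times[1,2])\cup(U_2\times2).$$
Here $(E,E')$ is $(X,X)$, $(X,Y)$ or $(Y,Y)$ according as $U_1$ is $X$, $T$ or $Y$. This is a model over $\R^m\times\R$, based at the base point of $E\times0$. Consider the two rows
$$\begin{array}{ccc}
{}[X,X,X],&[CX,T,Y],&[Y,Y,CY];\\[2pt]
{}[Y,Y,Y],&[X,T,CY],&[CX,X,X].
\end{array}$$
In each row take the disjoint union, and join the three base points by affinely mapped arcs to a new base point over $(0,-1)$. Up to order, the two rows have the same entries $U_0$, the same entries $U_1$ and the same entries $U_2$. So the resulting models are isomorphic over each of $\{s<1\}$, $\{0<s<2\}$ and $\{s>1\}$.

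Now replace $[X,X,X]=X\times[0,2]$ by $X'\times[0,2]$, and $[Y,Y,Y]$ by $Y'\times[0,2]$. The local isomorphism classes do not change. The last two entries of each row are contractible, so the models obtained are homotopy equivalent to $X'$ and $Y'$. This proves Claim 2.

\medskip
By the claims we may make the attaching maps of $P$ constant one at a time, starting from the top dimension. Thus $P$ is equivalent to a wedge of spheres, $S^0$ being allowed. Claim 1 also gives $K\vee S^k\vee S^{k+1}\approx K$ for $k\ge0$, and hence
$$K\vee S^{k+2}\approx K\vee S^k\vee S^{k+1}\vee S^{k+2}\approx K\vee S^k.$$
So $P$ is equivalent to a finite set or to a wedge of circles. None of these steps changes $\chi$, and $\chi$ distinguishes the final spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}, (1)$\Rightarrow$(2)]
Take locally isomorphic models $(X,p)$ and $(Y,q)$ over $\R^m$ for $P$ and $P'$, with $X,Y\subset\R^{N-1}\times\{1\}$. Choose cubes $W_1,\dots,W_l$ whose interiors cover $K=p(X)=q(Y)$, with corresponding PL homeomorphisms $g_i$.

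The homogeneous extensions of $g_i$ and $g_i^{-1}$ to the cones over their domains are Lipschitz. The McShane formula extends them to semialgebraic Lipschitz maps $\alpha_i,\beta_i:\R^N\to\R^N$. As in \cite[\S3]{KLPS} and \cite{Sa},
$$G_i(x,y)=\big(x-\beta_i(y+\alpha_i(x)),\ y+\alpha_i(x)\big)$$
is a bi-Lipschitz homeomorphism of $\R^{2N}$ fixing $0$. It satisfies $G_i(tx,0)=(0,tg_i(x))$ for $t\ge0$ and $x\in p^{-1}(W_i)$. All these objects are defined over $\Q$, and from now on we interpret them in $R$. The $G_i$ have a common bi-Lipschitz constant $L\in\N$, $L\ge2$.

On $R^{1+m}\setminus\{0\}$ consider the equivalence relation $\|b-b'\|\in\|b\|\mm$. Choose an index $i(b)$, depending only on the class of $b$, such that
$$w\in W_{i(b)}\quad\text{whenever }b=t(1,w),\ t>0,\ w\in K.$$
This is possible because equivalent points of this form have infinitely close $w$'s, and the cover has a rational Lebesgue number. Put
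$$\Omega=\{(b,z)\in R^{1+m}\times R^{2N}\mid b\ne0,\ \|z\|\in\|b\|\mm\}.$$
Define $h(b,z)=(b,G_{i(b)}(z))$ on $\Omega$, and let $h$ be the identity elsewhere. This is a bijection.

Let $\xi=(b,z)\in\Omega$, and let $\xi'=(b',z')$ be another point. If $\|\xi-\xi'\|\in\|z\|\OO$, then $\xi'\in\Omega$ and $i(b')=i(b)$. Otherwise $\|h(\xi)-\xi\|\le(L+1)\|z\|$ is infinitesimal relative to $\|\xi-\xi'\|$. So for any two points, either $h$ is given at both by the same $L$-bi-Lipschitz formula, or it moves both by amounts infinitesimal relative to their distance. Hence $h$ is $L$-bi-Lipschitz.

Finally, fix a positive $\epsilon\in\mm$ and put
\begin{align*}
A&=\{t(1,p(x),\epsilon x,0)\mid t\ge0,\ x\in X\},\\
A'&=\{t(1,q(y),0,\epsilon y)\mid t\ge0,\ y\in Y\}.
\end{align*}
Since $g_i$ maps $p^{-1}(w)$ onto $q^{-1}(w)$ for $w\in W_i$, we have $h(A)=A'$. The sets $D(A)$ and $D(A')$ are semialgebraically homeomorphic to $X$ and $Y$.
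\end{proof}

\section{Tangent Maps over an Elementary Extension}

Call a bijection \emph{moderate} if it and its inverse satisfy \eqref{qs} for all $s\in\N$, with some $\eta:\N\to\N$. A moderate bijection $G$ between subsets of real Euclidean spaces is a homeomorphism. Indeed, for $x\ne z$ the condition on $G^{-1}$ shows that $\|x-y\|<\|x-z\|/\eta(k)$ implies $\|G(x)-G(y)\|<\|G(x)-G(z)\|/k$, and the situation is symmetric.

\begin{lem}\label{reduce}
Let $V$ be a convex subring of an ordered field $F$, with residue map $\pi$. Let $g:X\to Y$ be a bijection, $X\subset F^n$, $Y\subset F^m$, with $g(0)=0$ and $\|a\|=\|g(a)\|=1$ for some $a\in X$. Suppose that $g$ and $g^{-1}$ satisfy \eqref{qs} for all $s$ in a cofinal subset $S\supset\N$ of $V_{>0}$, where $\eta(S)\subset V$ and $\eta(\N)\subset\N$. Then $\pi(x)\mapsto\pi(g(x))$ is a well-defined moderate bijection
$$\pi(X\cap V^n)\to\pi(Y\cap V^m).$$
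\end{lem}

\begin{proof}
Applying \eqref{qs} to the triple $(0,x,a)$ shows that $g(X\cap V^n)\subset V^m$. Let $x,y\in X\cap V^n$ with $\pi x\ne\pi y$. Choose $z\in\{0,a\}$ with $\|g(x)-g(z)\|\ge1/2$. We have $\|x-z\|\le s\|x-y\|$ for some $s\in S$. Hence $1/2\le\eta(s)\|g(x)-g(y)\|$, and so $\pi g(x)\ne\pi g(y)$. The same arguments apply to $g^{-1}$. Thus the map is a well-defined bijection.

If $\pi x\ne\pi z$ and $\|\pi x-\pi y\|\le k\|\pi x-\pi z\|$, then $\|x-y\|\le(k+1)\|x-z\|$. So the new map and its inverse satisfy \eqref{qs} with $\eta(k+1)$ in place of $\eta(k)$.
\end{proof}

\begin{prop}\label{tangent}
Under the hypotheses of Theorem \ref{main}, there is an $\aleph_1$-saturated elementary extension of $R$ over which there exists a moderate bijection
$$\Psi:\bigcup LD(A_i)\to\bigcup LD(A'_i)$$
with $\Psi(0)=0$ and $\Psi(LD(A_i))=LD(A'_i)$ for all $i$.
\end{prop}

\begin{proof}
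We may assume that $0$ is not isolated in $\bigcup A_i$. Fix representatives of the germs and add $h$ to the language. Take an elementary extension $(R^*,h^*)$ containing a point $a\in\bigcup A_i^*$ such that $\tau=\|a\|$ is positive and smaller than every positive element of $R$. Then $\sigma=\|h^*(a)\|$ has the same property. Let $V,\nn,R'$ be as in (F4), with residue map $\pi:V\to R'$.

Put $C=LD(A_i)$. By Lemma \ref{haus}, a point of $V^n$ in one of the sets $\tau^{-1}A_i^*$, $C^*$ has its distance to the other set in $\nn$. Hence
$$\pi(\tau^{-1}A_i^*\cap V^n)=\pi(C^*\cap V^n)=C(R').$$
The second equality holds because $C$ is closed: a point of $R'^n\setminus C(R')$ has a positive distance to $C^*$ which belongs to $R'$. The same equalities hold for $\sigma$ and $A'_i$.

Apply Lemma \ref{reduce} to $g(x)=\sigma^{-1}h^*(\tau x)$, with $S=R_{>0}$. This gives $\Psi$ over $R'$. It remains to pass to an $\aleph_1$-saturated elementary extension of $(R',\Psi)$.
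\end{proof}

\section{Euler Characteristics of Balls}

In this section and the next, $R$ is $\aleph_1$-saturated. The word definable always refers to the o-minimal structure.

A \emph{ball} is a set $B=x+I^n$, where $I\ne R$ is a convex subgroup of $(R,+)$. Points are balls. Every point of a ball is a centre of it, and two balls are nested or disjoint. We call $B$ \emph{principal} if $I=r\OO$ with $r>0$. Its maximal proper subballs are then the sets $x+r\st^{-1}(u)$, $u\in\R^n$.

Fix a closed definable set $Z\subset R^n$. Let $Q(x,r)=\{y\mid\|y-x\|\le r\}$, and put
$$\chi_Z(x,r)=\chi(Z\cap Q(x,r)).$$
This is a step function of $r>0$, and the number of its break points is bounded independently of $x$.

\begin{defn}
For a ball $B=x+I^n$, let $e_Z(B)$ be the value of $\chi_Z(x,r)$ for all sufficiently small $r>I$.
\end{defn}

By (F3), $e_Z(B)$ is the Euler characteristic of
$$\varinjlim_{r>I}H^*(Z\cap Q(x,r)).$$
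This limit depends only on the filter generated by the cubes, and that filter is the same for all $x\in B$. So $e_Z(B)$ does not depend on the centre.

\begin{lem}\label{basic}
Let $B$ be a ball and $x\in B$.
\begin{enumerate}
\item $e_Z(\{x\})$ is $1$ if $x\in Z$, and $0$ otherwise.
\item If $B$ is the intersection of a chain of balls, then $e_Z$ takes the value $e_Z(B)$ on all sufficiently small members of the chain.
\item If $B$ is neither a point nor principal, then $e_Z$ takes the value $e_Z(B)$ on all sufficiently large proper subballs containing $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $r$, the sets $Z\cap\{\|y-x\|=s\}$, $0<s\le r$, have the same Euler characteristic. Since $\chi((0,r])=0$, this gives (1). For (2) and (3), note that $e_Z(x+I^n)$ depends only on which of the finitely many break points of $\chi_Z(x,\cdot)$ belong to $I$.
\end{proof}

For a principal ball, (3) is replaced by an integral formula. After rescaling it suffices to consider $\OO^n$. Put
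$$\phi_Z(u)=e_Z(\st^{-1}(u)),\qquad u\in\R^n.$$
This is a tame function with finitely many values. It vanishes outside the closed set $\st Z$.

\begin{prop}\label{integral}
For all sufficiently large $N\in\N$,
$$e_Z(\OO^n)=\int_{[-N,N]^n}\phi_Z\,d\chi.$$
\end{prop}

\begin{proof}
Let $K=\prod[a_i,b_i]\subset\R^n$ be a box, where $a_i\le b_i$. Lift its endpoints by a fixed set-theoretic section of $\st$, and let $K^\epsilon\subset R^n$ be the closed $\epsilon$-neighbourhood of the lifted box, for rational $\epsilon>0$. Put
$$\mathcal H(K)=\varinjlim_{\epsilon\to0}H^*(Z\cap K^\epsilon).$$
By (F3) the system is eventually constant. Let $\mu(K)$ be the Euler characteristic of $\mathcal H(K)$. It is a tame function of the endpoints. We have $\mu(\{u\})=\phi_Z(u)$, and $\mu([-N,N]^n)=e_Z(\OO^n)$ for large $N$.

Fix all sides of the box except one, and write $\nu[a,b]$ for $\mu$ as a function of the remaining side. Additivity of $\chi$ gives
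\begin{equation}\label{add}
\nu[a,c]=\nu[a,b]+\nu[b,c]-\nu[b,b]\qquad(a\le b\le c).
\end{equation}

\medskip
\emph{Claim. For small $\delta>0$ we have $\nu[w,w+\delta]=\nu[w-\delta,w]=\nu[w,w]$.}

Take any sequence $\delta_j\downarrow0$. Let $K_j$ be the box with side $[w,w+\delta_j]$, and $K$ the box with side $[w,w]$. By cofinality, $\mathcal H(K)=\varinjlim_j\mathcal H(K_j)$. Given $J$, choose $\epsilon$ so small that $H^*(Z\cap K_j^\epsilon)\to\mathcal H(K_j)$ is an isomorphism for all $j\le J$. The sets $Z\cap K_j^\epsilon$ are sublevel sets of one coordinate on $Z\cap K_1^\epsilon$. By (F3), the number of maps $\mathcal H(K_j)\to\mathcal H(K_{j+1})$, $j<J$, which are not isomorphisms is bounded independently of $\epsilon$ and $J$. So all but finitely many are isomorphisms, and $\mu(K_j)=\mu(K)$ for large $j$. The intervals $[w-\delta,w]$ are treated in the same way. This proves the claim.

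\medskip
The function $[a,b]\mapsto\int_{[a,b]}\nu[w,w]\,d\chi(w)$ also satisfies \eqref{add} and the claim, and it agrees with $\nu$ on points. By compactness of real intervals it equals $\nu$. Applying this to each coordinate in turn and using Fubini's theorem, we obtain $\mu(K)=\int_K\phi_Z\,d\chi$ for every box $K$.
\end{proof}

\begin{cor}\label{link}
If $Z$ is a cone, then $\phi_Z$ is invariant under positive scalings, and
$$\chi(Z\cap S^{n-1})=\int_{\{\|u\|=1\}}\phi_Z\,d\chi.$$
\end{cor}

\begin{proof}
The invariance is clear. Put $D=Z\cap S^{n-1}$. Proposition \ref{integral} gives $\chi(D)=\int_{\{\|u\|=1\}}\phi_D\,d\chi$. If $\|u\|=1$, choose $x\in S^{n-1}$ with $\st x=u$. For small rational $\epsilon>0$ the sets
$$U_\epsilon=\{ty\mid |t-1|\le\epsilon,\ y\in S^{n-1}\cap Q(x,\epsilon)\}$$
generate the same filter as the cubes $Q(x,\epsilon)$. Moreover $Z\cap U_\epsilon$ deformation retracts onto $D\cap Q(x,\epsilon)$. Hence $\phi_Z(u)=\phi_D(u)$.
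\end{proof}

These integrals are topological invariants, by a standard decomposition (cf.\ \cite{Be}).

\begin{lem}\label{top}
Let $G:W\to W'$ be a homeomorphism between closed subsets of $\R^n$ and $\R^m$. Let $\phi,\phi'$ be tame integer-valued functions vanishing outside $W,W'$, with $\phi=\phi'\circ G$ on $W$.
\begin{enumerate}
\item Their integrals over $[-N,N]^n$ and $[-N,N]^m$ agree for large $N$.
\item If $G(0)=0$ and both functions are invariant under positive scalings, then their integrals over the unit spheres agree.
\end{enumerate}
\end{lem}

\begin{proof}
For each set $E=\{\phi=c\}$, $c\ne0$, write $1_E=1_{\overline E}-1_{\overline E\setminus E}$ and repeat with $\overline E\setminus E$. The dimension drops at each step, and the construction commutes with $G$. So $\phi=\sum c_i1_{E_i}$ and $\phi'=\sum c_i1_{G(E_i)}$, where $E_i$ and $G(E_i)$ are closed tame sets. In case (2) they are cones.

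A closed tame set is homotopy equivalent to its intersection with a large cube. A closed cone with its vertex removed is homotopy equivalent to its intersection with the unit sphere. Both assertions now follow from the topological invariance of singular homology.
\end{proof}

\section{Minimal Ball Property}

By \S5, the value of $e_Z$ on a ball is determined by its values on the proper subballs. This does not yet allow induction, since a descending chain of balls may have empty intersection. We supply the missing minimal elements by applying Ekeland's variational argument \cite{Ek} to countably many functions at once.

Fix a closed definable set $X\subset R^n$, and let $\TT=\TT(X)$ be the set of balls meeting $X$, ordered by inclusion.

\begin{lem}\label{ekeland}
Let $0\le\rho_1\le\rho_2\le\cdots$ be definable $1$-Lipschitz functions on $X$. For $y\in X$ put
$$I(y)=\bigcup_{i\in\N}\rho_i(y)\OO,\qquad M(y)=y+I(y)^n.$$
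For every $y_0\in X$ there is $y\in X$ such that $M(y)\subset M(y_0)$ and $M(z)=M(y)$ for all $z\in X\cap M(y)$.
\end{lem}

\begin{proof}
The Lipschitz condition gives $M(z)\subset M(y)$ whenever $z\in X\cap M(y)$. If $y_0$ itself is not suitable, choose $y_1\in X\cap M(y_0)$ and a positive $r\in I(y_0)\setminus I(y_1)$. Then
$$M(y_1)\subset Q(y_1,r)\subset M(y_0).$$
Define integers by $d_1=0$, $k_i=i(1+d_i)+d_i$ and $d_{i+1}=d_i+2k_i$. Consider the following definable conditions on $y\in X\cap Q(y_1,r)$:
\begin{equation}\tag{$E_i$}
\rho_i(z)\ge\frac{\rho_i(y)}{2(1+d_i)}\quad\text{for all }z\in X\text{ with }\|z-y\|\le i\rho_i(y).
\end{equation}
Suppose that $y$ satisfies all of them. If $z\in X\cap M(y)$, then $\|z-y\|\le i\rho_i(y)$ for all large $i$. So $I(z)\supset I(y)$, and $y$ is as required. By saturation it is therefore enough to satisfy $(E_1),\dots,(E_N)$ for each $N$.

Put $b_{N+1}=y_1$. For $i=N,\dots,1$, let $b_i$ minimise the proper continuous definable function
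$$z\mapsto\rho_i(z)+\frac{\|z-b_{i+1}\|}{2k_i}$$
on $X$, and put $\sigma_i=\rho_i(b_i)$. Comparison with $z=b_{i+1}$ gives
\begin{equation}\label{ek1}
\sigma_i\le\rho_i(b_{i+1}),\qquad\|b_i-b_{i+1}\|\le2k_i\rho_i(b_{i+1}).
\end{equation}
Minimality and the triangle inequality give
\begin{equation}\label{ek2}
\rho_i(z)\ge\sigma_i/2\quad\text{for }z\in X\cap Q(b_i,k_i\sigma_i).
\end{equation}
Let $y=b_1$. By \eqref{ek1}, $b_i\in M(b_{i+1})$, so $y\in M(y_1)\subset Q(y_1,r)$. Since $\rho_i(b_{i+1})\le\sigma_{i+1}$ for $i<N$, we also get $\sigma_1\le\dots\le\sigma_N$ and $\|y-b_i\|\le d_i\sigma_i$. Hence $\rho_i(y)\le(1+d_i)\sigma_i$. If $\|z-y\|\le i\rho_i(y)$, then $\|z-b_i\|\le k_i\sigma_i$, and $(E_i)$ follows from \eqref{ek2}.
\end{proof}

\begin{defn}
Let $f:\TT\to\Z$ and $j\ge0$. We denote by $\Al_j(f)$ the set of $B\in\TT$ for which there is a chain $B_0\subset\dots\subset B_j\subset B$ in $\TT$ with $f(B_{i-1})\ne f(B_i)$ for $1\le i\le j$. We denote by $\Ab_j(f)$ the set of balls in $\TT$ which are intersections of members of $\Al_j(f)$.
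\end{defn}

We have $\TT=\Ab_0(f)\supset\Ab_1(f)\supset\cdots$. Since balls are nested or disjoint, a ball containing a member of $\Ab_j(f)$ is itself a member.

\begin{prop}\label{minimal}
Let $Z\subset X$ be closed and definable, and let $f$ be the restriction of $e_Z$ to $\TT$.
\begin{enumerate}
\item $\Ab_j(f)$ is empty for large $j$.
\item If $M\in\Ab_j(f)$ and $M\subset B\notin\Ab_{j+1}(f)$, then $f(M)=f(B)$.
\item Every member of $\Ab_j(f)$ contains a minimal member of $\Ab_j(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The balls of a finite chain have a common centre $x$, and each change of value passes a new break point of $\chi_Z(x,\cdot)$.

(2) Suppose that $f(M)\ne f(B)$. By Lemma \ref{basic}(2) there is $C\in\Al_j(f)$ with $M\subset C\subset B$ and $f(C)=f(M)$. A chain witnessing $C\in\Al_j(f)$ can be prolonged either by $C$ or by $B$. So $B\in\Al_{j+1}(f)$, a contradiction.

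(3) For $j=0$ take a point. Assume that $j\ge1$ and $\Al_j(f)\ne\emptyset$. Let $P_N$ be the definable set of tuples $(x,s_0,\dots,s_j)$ such that
\begin{itemize}
\item $x\in X$ and $0<s_0\le\dots\le s_j$;
\item $\chi_Z(x,\cdot)$ is constant on each interval $[s_i,Ns_i]$;
\item $\chi_Z(x,s_{i-1})\ne\chi_Z(x,s_i)$ for $1\le i\le j$.
\end{itemize}
Put $P=\bigcap_NP_N$.

\medskip
\emph{Claim. A ball belongs to $\Al_j(f)$ if and only if it contains $x+s_j\OO^n$ for some $(x,s)\in P$.}

If $(x,s)\in P$, then $f(x+s_i\OO^n)=\chi_Z(x,s_i)$, which gives the required chain. Conversely, write a given chain as $B_i=x+I_i^n$ with $x\in X$. If $I_0=0$, replace it by a non-zero convex subgroup of $I_1$ containing no break point of $\chi_Z(x,\cdot)$. Now choose increasing positive $s_i\in I_i$, each larger than all the break points in $I_i$. Then $(x,s)\in P$. This proves the claim.

\medskip
We apply Lemma \ref{ekeland} to
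$$\rho_N(y)=\inf\{\|y-x\|+s_j\mid(x,s)\in P_N\}.$$
By the claim, every member of $\Al_j(f)$ containing $y\in X$ contains $M(y)$. On the other hand, let $r>I(y)$. For each $N$ some $(x,s)\in P_N$ satisfies $\|y-x\|+s_j<r/N$. By saturation, some $(x,s)\in P$ has $r'=\|y-x\|+s_j\in r\mm$. Then $y+r'\OO^n\in\Al_j(f)$, and $r\notin r'\OO$.

Thus $M(y)$ is the smallest member of $\Ab_j(f)$ containing $y$. The balls given by Lemma \ref{ekeland} are therefore minimal members, and (3) follows.
\end{proof}

We can now state the induction principle.

\begin{prop}\label{unique}
Let $f,g:\TT\to\Z$ both have properties (1)--(3) of Proposition \ref{minimal}. Suppose that $f(B)=g(B)$ whenever $f$ and $g$ agree on all proper subballs of $B$ in $\TT$. Then $f=g$.
\end{prop}

\begin{proof}
All balls in this proof belong to $\TT$. We show by induction on $j$ that $\Ab_j(f)=\Ab_j(g)$ and that $f=g$ outside this set. For $j=0$ there is nothing to prove, and for large $j$ this is the proposition. Assume it for $j$.

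\medskip
\emph{Claim. If $B\notin\Ab_{j+1}(g)$, then $f=g$ on all balls contained in $B$.}

We show by induction on $k\ge j$ that $f(C)=g(C)$ for $C\subset B$ with $C\notin\Ab_k(f)$. For $k=j$ this is assumed. For the inductive step, let $C\subset B$ belong to $\Ab_k(f)\setminus\Ab_{k+1}(f)$, and choose a minimal member $M\subset C$ of $\Ab_k(f)$. Then $f=g$ on the proper subballs of $M$, so $f(M)=g(M)$. Property (2) for $f$ gives $f(C)=f(M)$. We also have $M\in\Ab_j(f)=\Ab_j(g)$ and $C\notin\Ab_{j+1}(g)$, so property (2) for $g$ gives $g(C)=g(M)$. Hence $f(C)=g(C)$. The claim follows by property (1).

\medskip
By the claim, a ball outside $\Ab_{j+1}(g)$ does not belong to $\Al_{j+1}(f)$. Taking intersections, we get $\Ab_{j+1}(f)\subset\Ab_{j+1}(g)$. By symmetry these sets are equal, and by the claim $f=g$ outside them.
\end{proof}

\section{Proof of Main Theorem}

The theorem will follow from Proposition \ref{tangent} and the next statement.

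\begin{prop}\label{cones}
Let $R$ be $\aleph_1$-saturated. Let $X\subset R^n$ and $Y\subset R^m$ be closed definable cones, and let $\Psi:X\to Y$ be a moderate bijection with $\Psi(0)=0$.
\begin{enumerate}
\item If $E\subset X$ and $\Psi(E)$ are definable, then $\dim E=\dim\Psi(E)$.
\item If $Z\subset X$ and $Z'=\Psi(Z)$ are closed definable cones, then
$$\chi(Z\cap S^{n-1})=\chi(Z'\cap S^{m-1}).$$
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $X\ne\{0\}$. We first describe the action of $\Psi$ on balls. For $x\in X$, every $r\ge0$ is of the form $\|y-x\|$ with $y\in X$, and likewise in $Y$. In particular, a ball meeting one of the cones is determined by its intersection with that cone. Since $\Psi$ is moderate,
$$\|y-x\|\OO\mapsto\|\Psi(y)-\Psi(x)\|\OO$$
is an order automorphism of $\{r\OO\mid r\ge0\}$. Every convex subgroup is a union of such groups. So there is an order isomorphism $B\mapsto B'$ from $\TT(X)$ to $\TT(Y)$, characterised by
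$$\Psi(B\cap X)=B'\cap Y.$$
It matches points with points and principal balls with principal balls. In particular, $\Psi$ is a homeomorphism.

Let $B=x+r\OO^n$ be principal, where $x,a\in X$ and $r=\|a-x\|$. Then $B'=x'+r'\OO^m$, where $x'=\Psi(x)$ and $r'=\|\Psi(a)-x'\|$. Apply Lemma \ref{reduce}, with $V=\OO$ and $S=\N$, to $z\mapsto(\Psi(x+rz)-x')/r'$. We obtain a homeomorphism of closed sets
\begin{equation}\label{G}
G:\st\big((X-x)/r\big)\to\st\big((Y-x')/r'\big),\qquad G(0)=0.
\end{equation}
The subball $x+r\st^{-1}(u)$ corresponds to $x'+r'\st^{-1}(G(u))$.

\medskip
(1) Put $E'=\Psi(E)$, and assume that $E\ne\emptyset$. The points near which $E$ is a $C^1$ manifold of dimension $\dim E$ form a non-empty open subset of $E$. The points near which $E'$ is a $C^1$ manifold are dense in $E'$. Choose a point $x$ of the first kind whose image $x'$ is of the second kind.

Use Lemma \ref{haus} with $\epsilon$ infinitesimal and $M$ infinite. If $r$, and hence $r'$, is small enough, then $\st((E-x)/r)$ and $\st((E'-x')/r')$ are the standard parts of the two tangent spaces. Orthonormal bases show that these are real linear spaces of the same dimensions as the respective tangent spaces. They are homeomorphic by $G$. Therefore $\dim E\le\dim E'$, and equality follows by symmetry.

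\medskip
(2) On $\TT(X)$ put $f(B)=e_Z(B)$ and $g(B)=e_{Z'}(B')$. The properties in Proposition \ref{minimal} involve only the ordering of balls, so both functions have them.

Suppose that $f=g$ on the proper subballs of $B$. If $B$ is a point, then $f(B)=g(B)$ by Lemma \ref{basic}(1). If $B$ is neither a point nor principal, the same follows from Lemma \ref{basic}(3). If $B$ is principal, then
\begin{equation}\label{phi}
\phi_{(Z-x)/r}=\phi_{(Z'-x')/r'}\circ G
\end{equation}
on the domain of the map \eqref{G}. In this case $f(B)=g(B)$ by Proposition \ref{integral} and Lemma \ref{top}(1). Proposition \ref{unique} now gives $f=g$.

Consequently \eqref{phi} holds for every principal ball. Take $x=0$ and $r=1$. Since $Z'$ is a cone, we get $\phi_Z=\phi_{Z'}\circ G$ on $\st X$. The assertion follows from Corollary \ref{link} and Lemma \ref{top}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
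For each non-empty $J\subset\{1,\dots,p\}$, put
$$D_J=\bigcap_{i\in J}D(A_i),\qquad E_J=D_J\setminus\bigcup_{i\notin J}D(A_i),$$
and define $D'_J$ and $E'_J$ in the same way from the $A'_i$. Over the extension given by Proposition \ref{tangent}, $\Psi$ maps the cone over $D_J$ onto the cone over $D'_J$, and the cone over $E_J$ onto the cone over $E'_J$. By Proposition \ref{cones},
$$\chi(D_J)=\chi(D'_J),\qquad\dim E_J=\dim E'_J.$$
Inclusion--exclusion gives $\chi(E_J)=\chi(E'_J)$.

By (F1) these equalities hold over the original field $R$, and over $R$ there is a definable bijection $E_J\to E'_J$ for each $J$. The $E_J$ partition $\bigcup D(A_i)$, and $D(A_i)$ is the union of the $E_J$ with $i\in J$. The same holds for the $E'_J$. The union of these bijections is therefore the required map.
\end{proof}

\end{document}
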